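\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\G}{\mathcal{G}}
\newcommand{\set}[2]{\left\{ #1 \colon #2 \right\}}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\pwmf}{\mathcal{P}(\omega)/\mathrm{Fin}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\cLP}{\dagger(\mathsf{LP})}
\newcommand{\cLPV}{\dagger(\mathsf{LP}_V)}

\begin{document}

\title[Bowties and nontrivial automorphisms of $\pwmf$]{A short construction of bowties \\ and nontrivial automorphisms of $\pwmf$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brian and Dow proved that $\cLP$, a weak form of their parametrized diamond for the Laver property, yields a bowtie of functions and hence a nontrivial automorphism of $\pwmf$. We give a short, self-contained proof. Each stage of our recursion chooses one pair of points from each block of a fixed partition of $\w$. There is a single inductive hypothesis, and successor and limit stages are treated alike.

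The proof uses slaloms of only one width. It therefore shows that the Laver property over an inner model of $\ch$ already gives a bowtie.
\end{abstract}

\maketitle

%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%

Every bijection between cofinite subsets of $\w$ acts on the Boolean algebra $\pwmf$, and the automorphisms arising in this way are the \emph{trivial} ones. Whether there are others is independent of $\zfc$. Rudin found some under $\ch$ in \cite{Rudin}, while Shelah constructed a model with none in \cite{Shelah}. The latter conclusion was later derived from $\mathsf{PFA}$ by Shelah and Stepr\={a}ns in \cite{SS}, and from $\mathsf{OCA}+\mathsf{MA}$ by Veli\v{c}kovi\'c in \cite{Velickovic}.

Nontrivial automorphisms also exist in many models where $\ch$ fails. An argument of Baumgartner, presented by Veli\v{c}kovi\'c in \cite{Vel}, produces one from a $P$-point of character $\aleph_1$. Cohen models are treated in \cite{SS1} and \cite{BD2}. In \cite{SS3}, Shelah and Stepr\={a}ns obtain nontrivial automorphisms by assuming that certain products of finite sets are covered by $\aleph_1$ slaloms of a fixed width.

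In \cite{BD}, Brian and Dow isolate the structure behind the $P$-point argument and call it a \emph{bowtie of functions}. They also introduce a parametrized diamond for the Laver property, modeled on those of \cite{MHD}, and a weakening $\cLPV$ of it relative to an inner model $V$. Their main result, \cite[Theorem 3.5]{BD}, says that if $\cLPV$ holds and $\w_1^V=\w_1$, then there is a bowtie of functions, and hence a nontrivial automorphism of $\pwmf$.

The purpose of this paper is to give a simpler proof of that theorem. As in \cite{BD}, we divide $\w$ into finite blocks and swap pairs of points, using the pigeonhole principle to find pairs that are not separated by the sets a slalom guesses. Two things are done differently.
\begin{itemize}
\item[$\circ$] The recursion in \cite{BD} keeps a shrinking reservoir of points in each block, from which all later pairs must come. Controlling its size requires a tower with prescribed growth, slaloms of $\w_1$ different widths, and a delicate limit step. We keep no reservoir: a new pair is chosen from the whole block, so as to respect finitely many slaloms at once. Any tower will then do, one width suffices, and all stages are the same.
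\item[$\circ$] We define the automorphism as the eventual value of an $\w_1$-sequence of trivial automorphisms. This removes the algebraic computations, and nontriviality is checked directly, without Frol\'ik's fixed-point theorem \cite{Frolik}.
\end{itemize}
The assumption $\w_1^V=\w_1$ turns out to be unnecessary. Moreover, bowties in the Laver, Mathias, Miller, Sacks, and Silver models are obtained without proving a guessing principle there.

That slaloms of a fixed width can produce a nontrivial automorphism is due to Shelah and Stepr\={a}ns, and we claim no novelty for it. Their method (see also its adaptation in \cite{CS}) carries along a small algebra of subsets of each block together with a map on it, and diagonalizes against the functions that might induce the result. Neither device is needed here. Our recursion is in the spirit of Hausdorff's construction of a gap \cite{Hausdorff}, and each stage uses the familiar argument that reduced products modulo $\mathrm{Fin}$ are countably saturated \cite{JO}. The proof of the main theorem does not rely on any result from these papers or from \cite{BD}.

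%%%%%%%%%%%%
\section{Bowties of functions}
%%%%%%%%%%%%

Throughout, ``almost all'' means ``all but finitely many.'' The symbols $\sub^*$ and $=^*$ denote inclusion and equality modulo finite sets, and $[A]$ is the class of $A\sub\w$ in $\pwmf$. An automorphism $F$ is trivial when there is a bijection $t$ between cofinite subsets of $\w$ that \emph{induces} it, meaning that $F([A])=[t[A]]$ for every $A\sub\w$.

The following definition is from \cite{BD}. A \emph{bowtie of functions} is a sequence $\seq{f_\alpha}{\alpha<\w_1}$, where $f_\alpha$ is a fixed-point-free permutation of a set $D_\alpha\sub\w$, with these properties:
\begin{itemize}
\item[(B1)] If $\alpha<\beta$, then $D_\alpha\sub^* D_\beta$ and $D_\beta\setminus D_\alpha$ is infinite.
\item[(B2)] If $\alpha<\beta$, then $f_\beta(x)=f_\alpha(x)$ for almost all $x\in D_\alpha$.
\item[(B3)] Each $A\sub\w$ has an ordinal $\delta_A<\w_1$ such that, for all $\alpha\geq\delta_A$, the map $f_\alpha$ sends each of the sets $(D_\alpha\setminus D_{\delta_A})\cap A$ and $(D_\alpha\setminus D_{\delta_A})\setminus A$ onto itself, modulo a finite set.
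\end{itemize}
It is a \emph{bowtie of involutions} if $f_\alpha=f_\alpha^{-1}$ for every $\alpha$. We begin with a short proof of the implication in \cite[Theorem 2.1]{BD}.

\begin{theorem}\label{thm:bowties}
Every bowtie of functions gives rise to a nontrivial automorphism $F$ of $\pwmf$. For a bowtie of involutions, $F$ is an involution.
\end{theorem}

\begin{proof}
Extend $f_\alpha$ by the identity to a permutation $\pi_\alpha$ of $\w$. Let $A\sub\w$ and $\alpha\geq\delta=\delta_A$. By (B2), $\pi_\alpha$ and $\pi_\delta$ agree at almost all points outside $D_\alpha\setminus D_\delta$. Both send $(D_\alpha\setminus D_\delta)\cap A$ onto itself modulo a finite set: $\pi_\alpha$ by (B3), and $\pi_\delta$ because it is the identity there. Hence $\pi_\alpha[A]=^*\pi_\delta[A]$, and we may define
$$F([A]) \,=\, [\pi_\alpha[A]] \quad\text{for all sufficiently large }\alpha<\w_1.$$
On any finite subset of $\pwmf$, the map $F$ agrees with the automorphism induced by a single $\pi_\alpha$, so $F$ is a homomorphism. The maps $f_\alpha^{-1}$ also form a bowtie, and the homomorphism they define is inverse to $F$, since $\pi_\alpha^{-1}$ is inverse to $\pi_\alpha$. Thus $F$ is an automorphism, and it is an involution if every $f_\alpha$ is. Note that $F([X])=[f_\alpha[X]]$ whenever $X\sub D_\alpha$, by (B2).

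Suppose that $t$ induces $F$. Let $A\sub\mathrm{dom}(t)$ be maximal subject to $A\cap t[A]=\emptyset$. By maximality, every point moved by $t$ lies in $A\cup t[A]\cup t^{-1}[A]$. (This observation stands in for the three-set lemma of \cite{EdB}.) Let $\delta=\delta_A$. Then
$$A\setminus D_\delta \,\sub\, \pi_\delta[A] \,=^*\, t[A],$$
so $A\sub^* D_\delta$. Since $t[D_\delta]=^*f_\delta[D_\delta]=D_\delta$, the sets $t[A]$ and $t^{-1}[A]$ are almost contained in $D_\delta$ as well. Therefore $t$ fixes almost all points outside $D_\delta$.

But $f_{\delta+1}$ has no fixed points, so by choosing points one at a time we can find an infinite $X\sub D_{\delta+1}\setminus D_\delta$ disjoint from $f_{\delta+1}[X]$. This contradicts $X=^*t[X]=^*f_{\delta+1}[X]$.
\end{proof}

The topological information in \cite[Theorem 2.1]{BD} is not needed below, but it can be read off from this description of $F$. For $X\sub\w$, let $X^*$ be the corresponding clopen subset of $\w^*=\beta\w\setminus\w$, and put $K=\bigcap_{\alpha<\w_1}(\w\setminus D_\alpha)^*$. By compactness, the strictly decreasing sets $(\w\setminus D_\alpha)^*$ form a neighborhood base for $K$, so $K$ is a closed $P$-set of character $\aleph_1$. If $A^*$ misses the boundary of $K$, then $A^*\cap K$ is clopen. Hence $A=B\cup C$, where $B$ is almost disjoint from every $D_\alpha$ and $C\sub^*D_\delta$ for some $\delta$. Each $\pi_\alpha$ with $\alpha\geq\delta$ then agrees with $\pi_\delta$ at almost all points of $A$. So $F$ is trivial on $A$: it is induced there by $\pi_\delta$.

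%%%%%%%%%%%%
\section{$\cLP$}
%%%%%%%%%%%%

We use the terminology of \cite{BD}. Call $h\colon\w\to\w\setminus\{0\}$ \emph{admissible} if it tends to infinity. An \emph{$h$-slalom} is a sequence $G$ of sets $G(n)\sub\w^{n+1}$ with $|G(n)|\leq h(n)$, and it \emph{captures} $r\in\w^\w$ if $r\restriction(n+1)\in G(n)$ for all $n$. Given an inner model $V$, we say that $r$ is \emph{$V$-bounded} if it lies pointwise below a member of $\w^\w\cap V$. The \emph{Laver property} over $V$ says that, for each admissible $h\in V$, the $h$-slaloms in $V$ together capture all $V$-bounded reals. The principle of Brian and Dow is the following.

\smallskip
\begin{quote}
$\cLPV$: Whenever $\seq{h_\xi}{\xi<\w_1}$ is a sequence of admissible functions, each in $V$, there are $h_\xi$-slaloms $G_\xi\in V$, with $|G_\xi(n)|=h_\xi(n)$ for all $n$, such that every $V$-bounded real is captured by some $G_\xi$.
\end{quote}
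\smallskip

\begin{theorem}\label{thm:main}
If $\cLPV$ holds for some inner model $V$, then there is a bowtie of involutions. Consequently, $\pwmf$ has a nontrivial automorphism, which can be taken to be an involution.
\end{theorem}

\begin{proof}
Partition $\w$ into consecutive intervals $I_n$ with $|I_n|=2^{n^2+1}$. Let $\seq{G_\xi}{\xi<\w_1}$ be given by $\cLPV$ with $h_\xi(n)=n+1$ for all $\xi$. Code each finite $B\sub\w$ by $c(B)=\sum_{i\in B}2^i$, and put
$$\G_\xi(n) \,=\, \set{B\sub I_n}{c(B)=\sigma(n)\text{ for some }\sigma\in G_\xi(n)}.$$
Then $|\G_\xi(n)|\leq n+1$. For each $A\sub\w$, the real $n\mapsto c(A\cap I_n)$ is bounded by the computable function $n\mapsto c(I_n)$, so it is captured by some $G_\xi$. Thus
\begin{equation}\label{eq:capture}
\text{for each $A\sub\w$ there is $\xi<\w_1$ with $A\cap I_n\in\G_\xi(n)$ for all $n$.}
\end{equation}
This is our only use of the hypothesis.

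Fix any sets $R_\alpha\sub\w$, for $\alpha<\w_1$, such that $R_\xi\sub^*R_\alpha$ and $R_\alpha\setminus R_\xi$ is infinite whenever $\xi<\alpha$. (Their complements are obtained in $\zfc$ by repeatedly taking an infinite pseudo-intersection and discarding every other point of it.)

By recursion on $\alpha<\w_1$, we choose a two-element set $p_\alpha(n)\sub I_n$ for every $n$. Once $p_\xi$ has been chosen, say that a pair $p\sub I_n$ \emph{obeys} $\xi$ if either
\begin{itemize}
\item[$\circ$] $n\in R_\xi$ and $p=p_\xi(n)$, or
\item[$\circ$] $n\notin R_\xi$ and no member of $\G_\xi(n)$ separates the two points of $p$.
\end{itemize}
The one requirement on $p_\alpha$ is:
\begin{equation}\label{eq:obey}
\text{for each $\xi<\alpha$, the pair $p_\alpha(n)$ obeys $\xi$ for almost all $n$.}
\end{equation}

Choose $p_0$ arbitrarily, and let $\alpha>0$. We claim that if $E\sub\alpha$ is finite and nonempty, then for almost all $n$ some pair in $I_n$ obeys every member of $E$. Let $\eta=\max E$.
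\begin{itemize}
\item[$\circ$] For almost all $n\in R_\eta$, the pair $p_\eta(n)$ works. It obeys $\eta$ by definition, and it obeys the other members of $E$ by \eqref{eq:obey} for $p_\eta$.
\item[$\circ$] Almost all $n\notin R_\eta$ lie outside $R_\xi$ for every $\xi\in E$. The sets in $\bigcup_{\xi\in E}\G_\xi(n)$ cut $I_n$ into at most $2^{|E|(n+1)}$ pieces. For large $n$ this number is less than $|I_n|$, so some piece contains a pair, and that pair works.
\end{itemize}
This proves the claim. Now write $\alpha=\set{\xi_i}{i<\w}$, allowing repetitions, and let $p_\alpha(n)$ be a pair in $I_n$ that obeys all terms of the longest possible (perhaps empty) initial segment of $\xi_0,\dots,\xi_n$. The claim, applied to $E=\{\xi_0,\dots,\xi_i\}$, shows that $p_\alpha(n)$ obeys $\xi_i$ for almost all $n$. So \eqref{eq:obey} holds, and the recursion is complete.

Let $D_\alpha=\bigcup_{n\in R_\alpha}p_\alpha(n)$, and let $f_\alpha$ swap the two points of $p_\alpha(n)$ for each $n\in R_\alpha$. This is a fixed-point-free involution of $D_\alpha$. If $\xi<\alpha$, then almost all $n\in R_\xi$ satisfy $n\in R_\alpha$ and, by \eqref{eq:obey}, $p_\alpha(n)=p_\xi(n)$. Hence $D_\xi\sub^*D_\alpha$, the maps $f_\xi$ and $f_\alpha$ agree at almost all points of $D_\xi$, and
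$$D_\alpha\setminus D_\xi \,=^*\, \bigcup\set{p_\alpha(n)}{n\in R_\alpha\setminus R_\xi}.$$
This gives (B1) and (B2). Given $A\sub\w$, take $\xi$ as in \eqref{eq:capture}. For any $\alpha>\xi$, almost all pairs in the displayed union obey $\xi$, and so are contained in $A$ or disjoint from it. Thus $(D_\alpha\setminus D_\xi)\cap A$ and $(D_\alpha\setminus D_\xi)\setminus A$ are, modulo finite sets, unions of orbits of $f_\alpha$. For $\alpha=\xi$ both sets are empty. So (B3) holds with $\delta_A=\xi$.

We have a bowtie of involutions, and Theorem~\ref{thm:bowties} supplies the automorphism.
\end{proof}

\begin{corollary}
If the Laver property holds over an inner model of $\ch$, then there is a bowtie of involutions, and hence a nontrivial involution of $\pwmf$. In particular, this is so in the Laver, Mathias, Miller, Sacks, and Silver models.
\end{corollary}

\begin{proof}
Let $V$ be the inner model and let $h(n)=n+1$. There are at most $\aleph_1$ $h$-slaloms in $V$, and together they capture all $V$-bounded reals. List them as $\seq{G_\xi}{\xi<\w_1}$, allowing repetitions. The preceding proof uses nothing else about the $G_\xi$.

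Each of the five models is obtained over a model of $\ch$ by a countable support iteration of proper posets with the Laver property, and every such iteration has the Laver property (see \cite{BJ} and \cite{Halbeisen}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, Wellesley, MA, 1995.

\bibitem{BD} W. Brian and A. Dow, ``A parametrized $\diamondsuit$ for the Laver property and nontrivial automorphisms of $\pwmf$,'' preprint (2026), \texttt{arXiv:2601.19999}.

\bibitem{BD2} W. Brian and A. Dow, ``Nontrivial automorphisms of $\pwmf$ in Cohen models,'' preprint (2026), \texttt{arXiv:2603.07214}.

\bibitem{EdB} N. G. de Bruijn and P. Erd\H{o}s, ``A colour problem for infinite graphs and a problem in the theory of relations,'' \emph{Indagationes Mathematicae (Proceedings)} \textbf{54} (1951), pp. 371--373.

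\bibitem{CS} S. M. Corson and S. Shelah, ``On projections of the tails of a power,'' \texttt{arXiv:2211.13749}.

\bibitem{Frolik} Z. Frol\'ik, ``Fixed points of maps of extremally disconnected spaces and complete Boolean algebras,'' \emph{Bulletin of the Polish Academy of Sciences} \textbf{16} (1968), pp. 269--275.

\bibitem{Halbeisen} L. Halbeisen, \emph{Combinatorial Set Theory: With a Gentle Introduction to Forcing}, second edition, Springer, 2017.

\bibitem{Hausdorff} F. Hausdorff, ``Summen von $\aleph_1$ Mengen,'' \emph{Fundamenta Mathematicae} \textbf{26} (1936), pp. 241--255.

\bibitem{JO} B. J\'onsson and P. Olin, ``Almost direct products and saturation,'' \emph{Compositio Mathematica} \textbf{20} (1968), pp. 125--132.

\bibitem{MHD} J. T. Moore, M. Hru\v{s}\'ak, and M. D\v{z}amonja, ``Parametrized $\diamondsuit$ principles,'' \emph{Transactions of the American Mathematical Society} \textbf{356} (2004), pp. 2281--2306.

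\bibitem{Rudin} W. Rudin, ``Homogeneity problems in the theory of \v{C}ech compactifications,'' \emph{Duke Mathematical Journal} \textbf{23} (1956), pp. 409--419.

\bibitem{Shelah} S. Shelah, \emph{Proper Forcing}, Lecture Notes in Mathematics \textbf{940}, Springer-Verlag, Berlin, 1982.

\bibitem{SS} S. Shelah and J. Stepr\={a}ns, ``$\mathsf{PFA}$ implies all automorphisms are trivial,'' \emph{Proceedings of the American Mathematical Society} \textbf{104} (1988), pp. 1220--1225.

\bibitem{SS1} S. Shelah and J. Stepr\={a}ns, ``Non-trivial homeomorphisms of $\beta\mathbb N\setminus\mathbb N$ without the continuum hypothesis,'' \emph{Fundamenta Mathematicae} \textbf{132} (1989), pp. 135--141.

\bibitem{SS3} S. Shelah and J. Stepr\={a}ns, ``Non-trivial automorphisms of $\mathcal P(\mathbb N)/[\mathbb N]^{<\aleph_0}$ from variants of small dominating number,'' \emph{European Journal of Mathematics} \textbf{1} (2015), pp. 534--544; updated as Sh:990a in Shelah's archive.

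\bibitem{Vel} B. Veli\v{c}kovi\'c, ``Definable automorphisms of $\mathcal P(\omega)/\mathrm{fin}$,'' \emph{Proceedings of the American Mathematical Society} \textbf{96} (1986), pp. 130--135.

\bibitem{Velickovic} B. Veli\v{c}kovi\'c, ``$\mathsf{OCA}$ and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$,'' \emph{Topology and its Applications} \textbf{49} (1993), pp. 1--13.

\end{thebibliography}

\end{document}
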